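\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=20mm]{geometry}
\usepackage[round]{natbib}
\allowdisplaybreaks
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bs}{\bm{s}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\bf\Large Gauge functions and extremal dependence structures of regular vine copulas}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The gauge function of a multivariate distribution describes the limiting shape of its sample clouds and determines its coefficients of tail dependence. Simpson, Wadsworth and Tawn found it for $D$-vine and $C$-vine copulas with inverted extreme value components. We show that, in two-sided margins, a regular vine copula has a gauge function if and only if all of its pair copulas do, and we give formulas in both directions. For inverted logistic components, we show that the value of the coefficient of tail dependence suggested by earlier numerical work can fail on every vine of dimension at least four, but is correct on every vine when the parameters are equal. Finally, for each regular vine, we characterise the possible collections of subsets whose coefficient of tail dependence equals one. The answer depends only on the first tree.
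\end{abstract}

\noindent{\bf Keywords:} coefficient of tail dependence; extremal dependence structure; gauge function; limit set; regular vine.

\section{Introduction}\label{sec:intro}
Before a dependence model is used to extrapolate, it is useful to know which of its variables can be large together, and how quickly the probabilities of other joint extremes decay. Let $\bm X=(X_i:i\in\cD)$, $\cD=\{1,\ldots,d\}$, have margins with $\Pr(X_i>t)\sim e^{-t}$. For non-empty $\cC\subseteq\cD$, we use the coefficient of tail dependence of \cite{LT96} in the form
\begin{equation}\label{eq:eta}
1/\eta_\cC=-\lim_{t\to\infty}t^{-1}\ln\Pr(X_i>t:i\in\cC).
\end{equation}
If $\eta_\cC<1$, the variables in $\cC$ do not all take their largest values simultaneously. \cite{N14} and \cite{NW22} showed how to read these coefficients from the limit set of scaled samples. This set has the form $\{g\le1\}$, where the gauge function $g$ is the exponential rate of decay of the density.

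The approach suits vine copulas \citep{J96,BC01,BC02}, which have explicit densities but usually no explicit survivor function. \citet[Theorem~1]{SWT21} derived a recursion for the gauge function of a $D$-vine with inverted extreme value pair copulas, and gave its analogue for $C$-vines. For $d=3$ they also allowed extreme value pair copulas, treating each combination separately. For inverted logistic components in higher dimensions, they calculated $\eta_\cD$ on the basis of numerical evidence that $\eta_\cD=1/g(\bm 1)$. They further conjectured that some extremal dependence structures cannot be obtained from a vine, and suggested that, with their components, each variable belongs to just one simultaneously extreme group in any dimension.

Two other lines of work are close to ours. \cite{JLN10} and \cite{KLS23} study vines through tail dependence functions and tail copula densities; these describe asymptotic dependence, but do not give the value of $\eta_\cC<1$. \cite{PW26} study gauge functions that decompose over a block graph, together with their dependence coefficients and joint extremes. Their tree models correspond to vines with independence copulas in every tree after the first, so that no conditional distribution functions enter the density.

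Our main result, Theorem~\ref{thm:main}, applies to every regular vine and is not tied to any family of pair copulas. Its hypothesis, that each pair copula has a gauge function on $\R^2$, is also necessary. The key point is that the logit of a conditional distribution function has a continuous scaling limit, which is a difference of two minima of the pair gauge. These limits can be composed along the vine, provided that both tails of each variable are retained.

Sections~\ref{sec:gauge} and~\ref{sec:vines} give the background on gauge functions and vines, and Section~\ref{sec:main} presents the general result. Section~\ref{sec:iev} concerns inverted extreme value components and the identity $\eta_\cD=1/g(\bm1)$. Section~\ref{sec:structure} treats extremal dependence structures, and proves geometric forms of both conjectures. Proofs are in the Appendix.

\section{The geometric approach in two-sided margins}\label{sec:gauge}
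\subsection{Gauge functions and limit sets}
Unless stated otherwise, $\bm X$ has standard logistic margins, with distribution function $F(x)=(1+e^{-x})^{-1}$ and density $\lambda$, so that $-\ln\lambda(x)=|x|+O(1)$. We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$. The variables $X_i^E=\ln(1+e^{X_i})$ are standard exponential, and differ from $(X_i)_+$ by at most $\ln2$. Homogeneous will mean positively homogeneous of order one.

We say that a density $f$ on $\R^m$ \emph{has gauge} $g$ if $f$ is positive and continuous, $g$ is finite, continuous, homogeneous and positive away from the origin, and
\begin{equation}\label{eq:gauge}
-t^{-1}\ln f(t\bx_t)\to g(\bx)\qquad\text{whenever }t\to\infty,\ \bx_t\to\bx\in\R^m.
\end{equation}
This is the usual density criterion for a limit set \citep{NW22,PW26}. A copula has gauge $g$ if a version of its density in logistic margins does. The following consequences are essentially those of \cite{N14} and \cite{NW22}; a short proof for our setting is in Appendix~\ref{app:main}.

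\begin{prop}\label{prop:basic}
Suppose that the density of $\bm X$ has gauge $g$. Then the density of $\bm X_\cC$ has gauge $g_\cC(\bx_\cC)=\min_{x_i:i\notin\cC}g(\bx)$, and
\[
1/\eta_\cC=\min\{g(\bx):\bx\in\R^d,\ x_i\ge1\text{ for }i\in\cC\}.
\]
Samples of size $n$ from $\bm X$, divided by $\ln n$, converge in probability in Hausdorff distance to $\{g\le1\}$. Those from $\bm X^E$ converge to $\{\bx_+:g(\bx)\le1\}$.
\end{prop}

We denote gauges of bivariate copulas by $\gamma$. They satisfy
\begin{equation}\label{eq:adm}
\min_a\gamma(a,b)=|b|,\qquad \min_b\gamma(a,b)=|a|.
\end{equation}
Conversely, every continuous homogeneous function satisfying~\eqref{eq:adm} is the gauge of a copula (Lemma~\ref{lem:copula}). We call $\gamma$ \emph{unimodal} if each section $\gamma(\cdot,b)$ and $\gamma(a,\cdot)$ is non-increasing up to some point and non-decreasing after it, and \emph{strictly unimodal} if this monotonicity is strict.

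\subsection{Bivariate examples}\label{sec:examples}
The gauges below are verified in Appendix~\ref{app:examples}; for related calculations in Laplace margins, see \cite{MJ23}. A copula whose density is continuous and bounded away from zero and infinity, such as the independence or Frank copula, has gauge $|a|+|b|$. We also have
\begin{align*}
\text{Gaussian, }|\rho|<1:&\quad \gamma(a,b)=\{|a|+|b|-2\rho\sgn(ab)|ab|^{1/2}\}/(1-\rho^2),\\
\text{Student }t_\nu:&\quad \gamma(a,b)=(1+2/\nu)\max(|a|,|b|)-(|a|+|b|)/\nu,\\
\text{Clayton, }\theta>0:&\quad \gamma(a,b)=a_++b_++(2\theta+1)\max(a_-,b_-)-\theta(a_-+b_-).
\end{align*}
An extreme value copula has the form $\exp\{-\ell(-\ln u,-\ln v)\}$, where
\[
\ell(a,b)=V(1/a,1/b)=2\int_{[0,1]}\max\{wa,(1-w)b\}\,dH(w),
\]
with exponent measure $V$ and spectral distribution $H$. Suppose that $H$ has a positive continuous density $h$ on $(0,1)$, with $\ln h(w)/\ln(1-w)\to s_1$ as $w\to1$ and $\ln h(w)/\ln w\to s_2$ as $w\to0$, for some $s_1,s_2>-1$. If $H$ has no atoms at $0$ or $1$, then
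\begin{equation}\label{eq:ev}
\gamma(a,b)=\ell(a_-,b_-)+\max(a_+,b_+)+(1+s_1)(a_+-b_+)_++(1+s_2)(b_+-a_+)_+.
\end{equation}
The logistic model has $\ell(a,b)=(a^{1/\alpha}+b^{1/\alpha})^\alpha$ and $s_1=s_2=1/\alpha-2$, for $\alpha\in(0,1)$. A gauge also exists when there are atoms at the endpoints, as in the asymmetric logistic model.

Reflecting a variable changes the sign of its argument, so the inverted version of a copula has gauge $\gamma(-a,-b)$. The gauge of a finite mixture is the minimum of the gauges of its components. The independence, Gaussian and Clayton gauges, the gauge~\eqref{eq:ev}, and their reflections are strictly unimodal. The Student gauge is not unimodal.

\section{Vine copula modelling}\label{sec:vines}
A regular vine is a sequence of trees $T_1,\ldots,T_{d-1}$. The nodes of $T_1$ are the elements of $\cD$, the nodes of $T_{k+1}$ are the edges of $T_k$, and two of these can be joined only if they meet in $T_k$. An edge of $T_k$ has a label $(i,j\mid S)$, with $|S|=k-1$. We abbreviate $S\cup\{i\}$ to $Si$ and $S\cup\{i,j\}$ to $Sij$, and identify the edge with the set $Sij$, so that it joins the nodes $Si$ and $Sj$. We call $Sij$ a \emph{parent} of these two nodes. The singletons and the sets $Sij$ are the \emph{vine sets}. We use the following standard facts \citep{BC02,KC06}.
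\begin{itemize}
\item[(V1)] If $(i,j\mid S)$ is an edge and $S\ne\emptyset$, then $S$ is a vine set, and $Si$ has label $(i,k\mid S\setminus\{k\})$ for some $k\in S$. The same holds for $j$.
\item[(V2)] For each pair $i\ne j$ there is exactly one edge of the form $(i,j\mid S)$.
\item[(V3)] Every vine set is connected in $T_1$, and every vine set other than $\cD$ has a parent.
\end{itemize}
The vine is a $D$-vine precisely when $T_1$ is a path. In a $C$-vine every tree is a star.

A vine copula assigns to each edge an absolutely continuous copula $C_{ij}$, with density $c_{ij}$, which is the conditional copula of $(X_i,X_j)$ given $\bm X_S$. As usual, $C_{ij}$ does not depend on the value of $\bm X_S$. With $f_\emptyset=1$, the marginal densities and conditional distribution functions satisfy \citep{J96,BC01}
\begin{equation}\label{eq:vine}
f_{Sij}=\frac{f_{Si}f_{Sj}}{f_S}\,c_{ij}(F_{i|S},F_{j|S}),\qquad F_{i|Sj}=\int_0^{F_{i|S}}c_{ij}(u,F_{j|S})\,du.
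\end{equation}
Each edge can be read in either order, with $c_{ji}(v,u)=c_{ij}(u,v)$. We use the same convention for pair gauges $\gamma_{ij}$.

\section{Vine copulas with general components}\label{sec:main}
\subsection{Gauge calculation}
For a pair gauge $\gamma_{ij}$, define
\begin{equation}\label{eq:phi}
\phi_{ij}(a,b)=\min_{s\ge a}\gamma_{ij}(s,b)-\min_{s\le a}\gamma_{ij}(s,b).
\end{equation}
Starting from $y_{i|\emptyset}=x_i$, define functions of $\bx\in\R^d$, for each edge and both of its orders, by
\begin{equation}\label{eq:y}
y_{i|Sj}=\phi_{ij}(y_{i|S},y_{j|S}).
\end{equation}

\begin{thm}\label{thm:main}
A regular vine copula has a gauge if and only if each of its pair copulas has a gauge. In that case, with $g_\emptyset=0$ and $g_{\{i\}}=|x_i|$, every edge satisfies
\begin{equation}\label{eq:rec}
g_{Sij}=g_{Si}+g_{Sj}-g_S+\gamma_{ij}(y_{i|S},y_{j|S})-|y_{i|S}|-|y_{j|S}|,
\end{equation}
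and
\begin{equation}\label{eq:sum}
g(\bx)=\sum_{i\in\cD}|x_i|+\sum_{(i,j\mid S)}\left\{\gamma_{ij}(y_{i|S},y_{j|S})-|y_{i|S}|-|y_{j|S}|\right\},\qquad\bx\in\R^d.
\end{equation}
Conversely, $g$ determines every pair gauge, through
\begin{equation}\label{eq:inverse}
\gamma_{ij}\{\sgn(x_i)g_{Si},\,\sgn(x_j)g_{Sj}\}=g_{Sij}\qquad\text{on the plane }\bx_S=\bm0.
\end{equation}
\end{thm}
\noindent The proof is in Appendix~\ref{app:main}. With Proposition~\ref{prop:basic}, the theorem gives the limit set, and expresses every $\eta_\cC$ as a minimum of an explicit function, for any combination of the copulas in Section~\ref{sec:examples}. If all pair copulas after $T_1$ are independence copulas, \eqref{eq:sum} is the tree gauge of \cite{PW26}.

\subsection{Unimodal components}
If all the pair gauges are unimodal, Lemma~\ref{lem:defect} reduces the recursion to
\begin{equation}\label{eq:unimodal}
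g_{Sij}=g_S+\gamma_{ij}(y_{i|S},y_{j|S}),\qquad |y_{i|S}|=g_{Si}-g_S.
\end{equation}
The sign of $\phi_{ij}(a,b)$ records on which side of the minimisers of $\gamma_{ij}(\cdot,b)$ the point $a$ lies. In particular, the trivariate gauges of \citet[Section~5]{SWT21} are all instances of $g=|x_2|+\gamma_{13}(y_{1|2},y_{3|2})$.

\subsection{The effect of the lower tails}\label{sec:lower}
Negative arguments matter even when only upper extremes are of interest. Consider the four-dimensional $C$-vine with inverted logistic copulas on $(1,2)$, $(2,3\mid1)$ and $(2,4\mid1)$, having parameters $1/4$, $1/2$ and $1/2$, and independence copulas elsewhere. All six components are inverted extreme value copulas. At $\bx=(-c,0,1,1)$, $c\ge0$, we have $g_{\{1,2\}}=4c$, $y_{2|1}=3c$ and $y_{3|1}=y_{4|1}=1$. Hence
\[
g(-c,0,1,1)=2(1+9c^2)^{1/2}-2c,
\]
which equals $2$ at $c=0$ and $4\sqrt2/3$ at $c=72^{-1/2}$. By Proposition~\ref{prop:basic}, the limit set in exponential margins contains $(0,0,r,r)$ with $r=3/(4\sqrt2)$, although $g(0,0,r,r)=2r>1$. The $C$-vine formula of \cite{SWT21} is the restriction of $g$ to $[0,\infty)^4$, so it does not give the whole limit set on the faces of the orthant.

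\section{Vine copulas with inverted extreme value components}\label{sec:iev}
\subsection{Gauge functions on the open orthant}
On the open positive orthant, inverted extreme value components need no condition on the tails of the spectral density. We assume only that
\begin{equation}\label{eq:smooth}
\ell_{ij}\text{ is twice continuously differentiable and }\ell_{ij}(a,b)>\max(a,b)\text{ on }(0,\infty)^2.
\end{equation}
This includes the inverted H\"usler--Reiss copula. Without the strict inequality, the pair density vanishes on an open cone.

\begin{thm}\label{thm:iev}
Consider any regular vine with inverted extreme value pair copulas satisfying~\eqref{eq:smooth}. The density of $\bm X^E$ satisfies $-\ln f^E(t\bx)=tg(\bx)+O(1)$ as $t\to\infty$, locally uniformly on $(0,\infty)^d$, where $g=g_\cD$, $g_\emptyset=0$, $g_{\{i\}}=x_i$ and
\begin{equation}\label{eq:iev}
g_{Sij}=g_S+\ell_{ij}(g_{Si}-g_S,\,g_{Sj}-g_S).
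\end{equation}
Moreover, $1/\eta_\cD=\min_{\bx\ge\bm1}g(\bx)$.
\end{thm}
\noindent For $D$-vines, \eqref{eq:iev} is the formula in Theorem~1 of \cite{SWT21}, and our proof in Appendix~\ref{app:iev} adapts their induction.

\subsection{Calculating $\eta_\cD$}
The function~\eqref{eq:iev} need not be increasing in each argument, so its minimum over $\bx\ge\bm1$ need not be at $\bm1$. Suppose that each $\ell_{ij}$ is symmetric, and that $\ell_{ij}(1,1)=\theta_k\in(1,2]$ for all edges of $T_k$. We call such a model \emph{balanced}. At $\bx=\bm1$, both arguments of $\ell_{ij}$ for an edge of $T_k$ equal $\prod_{m<k}(\theta_m-1)$. The identity $\eta_\cD=1/g(\bm1)$ therefore reads
\begin{equation}\label{eq:diag}
1/\eta_\cD=\sum_{k=0}^{d-1}\prod_{m=1}^k(\theta_m-1).
\end{equation}

\begin{thm}\label{thm:eta}
In the setting of Theorem~\ref{thm:iev}, the following hold.
\begin{itemize}
\item[(i)] On every regular vine, \eqref{eq:diag} holds for balanced models with $\theta_k\theta_{k+1}\ge4(\theta_{k+1}-1)$ for $k=1,\ldots,d-2$.
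\item[(ii)] Equation~\eqref{eq:diag} holds for all balanced models on a given regular vine if and only if it is a $D$-vine.
\item[(iii)] On every regular vine with $d\ge4$, there are inverted logistic pair copulas, with parameters in $(0,1)$, for which $\eta_\cD>1/g(\bm1)$.
\end{itemize}
\end{thm}
\noindent The proof is in Appendix~\ref{app:iev}. The condition in (i) holds if $\theta_1\ge\dots\ge\theta_{d-1}$. For inverted logistic components with a common parameter $\alpha\in(0,1)$, we obtain
\[
\eta_\cD=\frac{2-2^\alpha}{1-(2^\alpha-1)^d}
\]
on every regular vine. This confirms the value that \cite{SWT21} obtained for $D$-vines and $C$-vines by taking the minimum to be at $\bm1$. By (iii), their recursions for $\eta_\cD$ do not hold for arbitrary parameters.

\section{Extremal dependence structures}\label{sec:structure}
For a copula with gauge $g$, write $A(\bx)=\{i:x_i=1\}$, and let
\[
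\cA=\{A(\bx):g(\bx)=1\}\setminus\{\emptyset\},\qquad \cK=\{\cC\ne\emptyset:\eta_\cC=1\}.
\]
The family $\cA$ lists the groups that can be extreme while the other variables are smaller. It is the geometric counterpart \citep{NW22,PW26} of the extremal dependence structure of \cite{SWT20}. Since $g(\bx)\ge\max_i|x_i|$, Proposition~\ref{prop:basic} shows that $\cK$ consists of the non-empty subsets of members of $\cA$.

A \emph{branch} at $k$ is a connected component of $T_1$ with the node $k$ removed. We call a family of sets \emph{$T_1$-closed} if, for any two members $A,A'$, any $k\in A\cap A'$ and any branch $R$ at $k$, it also contains $(A\cap R)\cup(A'\setminus R)$.

\begin{thm}\label{thm:structure}
Fix a regular vine, and let its pair copulas range over all copulas that have a gauge.
\begin{itemize}
\item[(i)] The family $\cA$ always covers $\cD$ and is $T_1$-closed.
\item[(ii)] A family of non-empty subsets of $\cD$ occurs as $\cK$ if and only if it contains all singletons, is closed under taking non-empty subsets, and is $T_1$-closed.
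\item[(iii)] If $T_1$ is a path or a star, every $T_1$-closed family of non-empty sets covering $\cD$ occurs as $\cA$. There is a regular vine with $d=11$ for which this conclusion fails.
\item[(iv)] If all the pair gauges are strictly unimodal, then $\cA$ is a partition of $\cD$.
\end{itemize}
\end{thm}
\noindent The proof is in Appendix~\ref{app:structure}. Part (i) implies that $\eta_\cD=1$ whenever $\eta_{\{i,j\}}=1$ for all edges of $T_1$, in parallel with the result of \cite{JLN10} for asymptotic dependence. Parts (i) and (iii) determine all the structures of $D$-vines and $C$-vines. Part (iv) gives the geometric form of the suggestion of \cite{SWT21} that each variable lies in just one group, and also covers Gaussian, Clayton and Frank components.

Part (ii) exhibits structures that no vine with a gauge can produce. For $2\le r\le d-1$, the family $\cK$ cannot consist of the sets of size at most $r$, so $\cA$ cannot consist of the sets of size $r$. Indeed, take a set $\cC$ of size $r+1$ containing a node $k$ and two of its neighbours in $T_1$, and let $R$ be the branch at $k$ containing one of them. Then $(\cC\cap R)\cup\{k\}$ and $\cC\setminus R$ would lie in $\cK$, and hence so would $\cC$. The case $d=3$, $r=2$ is the example discussed by \cite{SWT21}.

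\section{Discussion}
Theorem~\ref{thm:main} settles the existence and form of the gauge of a vine copula in the sense of~\eqref{eq:gauge}. One cannot replace pair gauges by pair limit sets without further conditions. To see this, let $I=\bigcup_{n\in\mathbb Z}[2n,2n+1)$. Put $X_1=X_2$ if $X_2\in I$, and otherwise draw $X_1$ independently from the logistic distribution conditioned on $I^c$. Generate $X_3$ from $X_2$ in the same way, conditionally independently of $X_1$, using $J\in\{I,I^c\}$ in place of $I$. For either $J$, both pairs have limit set $\{|a|+|b|\le1\}\cup\{(a,a):|a|\le1\}$. However, $\Pr(\min_iX_i>t)$ has order $e^{-t}$ if $J=I$, and order $e^{-2t}$ if $J=I^c$.

Some questions remain. Pair copulas for which the limit in~\eqref{eq:gauge} can be infinite, such as the H\"usler--Reiss copula, are covered here only in the setting of Theorem~\ref{thm:iev}. We have not characterised $\cA$, as opposed to $\cK$, when $T_1$ is neither a path nor a star. Finally, $\eta_\cC=1$ is necessary but not sufficient for asymptotic dependence, and Theorem~\ref{thm:structure} concerns the limit set rather than the support of the spectral measure.

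\appendix
\section*{Appendix}
\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
\subsection{Scaling limits of integrals}
For a continuous map $Q$ between Euclidean spaces, write $Q\simeq k$ if $Q(t\bz_t)/t$ has the finite limit $k(\bz)$ whenever $t\to\infty$ and $\bz_t\to\bz$. Equivalently, $k$ is continuous and homogeneous, and $Q(\bz)=k(\bz)+o(\|\bz\|)$ as $\|\bz\|\to\infty$. The convergence is then locally uniform. This relation is preserved by sums and compositions. Also, $-\ln q_1\simeq k_1$ and $-\ln q_2\simeq k_2$ imply $-\ln(q_1+q_2)\simeq\min(k_1,k_2)$. We need the following form of Laplace's method.

\begin{lemma}\label{lem:laplace}
Let $q$ be positive and continuous on $\R^m\times\R^n$, $n\ge0$, with $-\ln q\simeq k$ and $k(\bs,\bm0)>0$ for $\bs\ne\bm0$. Let $K\subseteq\R^m$ be non-empty and equal to the closure of its interior. Then, as $t\to\infty$ and $\bz_t\to\bz$,
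\[
-t^{-1}\ln\int_{tK}q(\bs,t\bz_t)\,d\bs\to\min_{\bs\in K}k(\bs,\bz).
\]
If $K$ is a cone, then $-\ln\int_Kq(\bs,\cdot)\,d\bs\simeq\min_{\bs\in K}k(\bs,\cdot)$.
\end{lemma}
\begin{proof}
By continuity and homogeneity of $k$, there are $\kappa,M>0$ such that $q(\bs,\bz)\le e^{-\kappa\|\bs\|}$ whenever $\|\bs\|\ge M(1+\|\bz\|)$. Hence the minimum is attained, and the integral is continuous in $\bz$ by dominated convergence. Write the integral as $t^m\int_Kq(t\bs,t\bz_t)\,d\bs$. For large $r$, the region $\|\bs\|>r$ contributes $O(e^{-\kappa rt/2})$. On $\|\bs\|\le r$, the integrand is $\exp\{-tk(\bs,\bz)+o(t)\}$ uniformly. Taking $r$ large gives the required upper bound on the integral. For the lower bound, integrate over a small ball in $K$ close to a minimiser. If $K$ is a cone, then $tK=K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
Lemma~\ref{lem:laplace} with $K$ the whole space gives $g_\cC$. With $n=0$, it gives $-t^{-1}\ln\Pr(\bm X\in tK)\to\min_Kg$, and hence the formula for $\eta_\cC$. Taking $K=\{g\ge1+\varepsilon\}$ shows that, with probability tending to one, no scaled sample point lies in this set. A closed ball centred in $\{g\le1\}$ has $\min_Kg<1$, so it contains a scaled sample point with probability tending to one. Finitely many small balls cover $\{g\le1\}$, which proves the Hausdorff convergence. The last claim follows from $|X_i^E-(X_i)_+|\le\ln2$.
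\end{proof}

\begin{lemma}\label{lem:copula}
Let a density $q$ on $\R^2$ have gauge $k$, and put $k_1(a)=\min_bk(a,b)$ and $k_2(b)=\min_ak(a,b)$. Then the copula of $q$ has a gauge $\gamma$, determined by $\gamma\{\sgn(a)k_1(a),\sgn(b)k_2(b)\}=k(a,b)$. In particular, every continuous homogeneous function satisfying~\eqref{eq:adm} is the gauge of a copula.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:laplace}, the marginal density $q_m$ has gauge $k_m$, which is a positive multiple of $|a|$ on each half-line. The logit $Y_m$ of the marginal distribution function is therefore an increasing homeomorphism of $\R$, with $Y_m\simeq y_m$, where $y_m(a)=\sgn(a)k_m(a)$. Since $Y_m(a)/a$ has positive limits at $\pm\infty$, we also have $Y_m^{-1}\simeq y_m^{-1}$. The density $\tilde q$ of the copula in logistic margins satisfies
\[
\tilde q\{Y_1(a),Y_2(b)\}=q(a,b)\,\frac{\lambda\{Y_1(a)\}}{q_1(a)}\,\frac{\lambda\{Y_2(b)\}}{q_2(b)}.
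\]
As $|y_m|=k_m$, minus the logarithm of the right-hand side is $\simeq k$. Composing with $(Y_1^{-1},Y_2^{-1})$ proves the first claim. For the second, take $q$ proportional to $e^{-\gamma}$.
\end{proof}

\subsection{Calculation of the gauge function}
Suppose that each pair copula has a gauge, and let $q_{ij}$ be its density in logistic margins. By~\eqref{eq:vine}, the logits $Y_{i|S}=\ln\{F_{i|S}/(1-F_{i|S})\}$ satisfy $Y_{i|\emptyset}=x_i$ and $Y_{i|Sj}=\Phi_{ij}(Y_{i|S},Y_{j|S})$, where
\[
\Phi_{ij}(a,b)=\ln\int_{-\infty}^0q_{ij}(a+s,b)\,ds-\ln\int_0^\infty q_{ij}(a+s,b)\,ds.
\]
Apply Lemma~\ref{lem:laplace} to each integral, with $\bz=(a,b)$ and $k(s,\bz)=\gamma_{ij}(a+s,b)$. This gives $\Phi_{ij}\simeq\phi_{ij}$. By (V1) and induction over the trees, $Y_{i|S}\simeq y_{i|S}$ for every conditional distribution in~\eqref{eq:vine}. Furthermore,
\[
-\ln c_{ij}\{F(a),F(b)\}=-\ln q_{ij}(a,b)+\ln\lambda(a)+\ln\lambda(b)\simeq\gamma_{ij}(a,b)-|a|-|b|.
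\]
Substitute $(Y_{i|S},Y_{j|S})$ for $(a,b)$. By~\eqref{eq:vine}, each $f_{Sij}$ is positive and continuous, and $-\ln f_{Sij}\simeq g_{Sij}$ with $g_{Sij}$ given by~\eqref{eq:rec}. The product form $f=\prod_i\lambda(x_i)\prod c_{ij}(F_{i|S},F_{j|S})$ gives~\eqref{eq:sum}. Finally, the unit ball centred at $t\bx$ has probability $\exp\{-tg(\bx)+o(t)\}$, and the margins bound this probability by $\exp(1-t\max_i|x_i|)$. So $g(\bx)\ge\max_i|x_i|$, and $f$ has gauge $g$.

\subsection{Recovering the pair gauges}
Suppose now that $f$ has gauge $g$, and fix an edge $(i,j\mid S)$. By Proposition~\ref{prop:basic}, all marginal densities have gauges. The identity
\[
F_{ij|S}(a,b\mid\bx_S)=C_{ij}\{F_{i|S}(a\mid\bx_S),F_{j|S}(b\mid\bx_S)\}
\]
holds for almost every $\bx_S$. Both sides are continuous in $\bx_S$ by Lemma~\ref{lem:laplace}, so it holds at $\bx_S=\bm0$. Thus $C_{ij}$ is the copula of the density $f_{Sij}(\bm0,a,b)/f_S(\bm0)$, which has gauge $g_{Sij}(\bm0,a,b)$. By Lemma~\ref{lem:copula}, $C_{ij}$ has a gauge, given by~\eqref{eq:inverse}. \qed

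\subsection{Properties of the recursion}
In the setting of Theorem~\ref{thm:main}, put
\[
\delta_{i|S}=g_{Si}-g_S-|y_{i|S}|,\qquad
\varepsilon_{ij}(a,b)=\gamma_{ij}(a,b)-\max\Big\{\min_{s\ge a}\gamma_{ij}(s,b),\,\min_{s\le a}\gamma_{ij}(s,b)\Big\}\ge0.
\]
Thus $\varepsilon_{ij}(a,b)>0$ precisely when $\gamma_{ij}(\cdot,b)$ takes values below $\gamma_{ij}(a,b)$ on both sides of $a$.

\begin{lemma}\label{lem:defect}
For every edge $(i,j\mid S)$, the following hold.
\begin{itemize}
\item[(a)] $\delta_{i|Sj}=\delta_{i|S}+\varepsilon_{ij}(y_{i|S},y_{j|S})\ge\delta_{i|S}\ge0$, and $g_{Sij}=g_S+\delta_{i|S}+\delta_{j|S}+\gamma_{ij}(y_{i|S},y_{j|S})$.
\item[(b)] $\varepsilon_{ij}(a,b)=0$ if $\gamma_{ij}$ is unimodal, if $b=0$, or if $\gamma_{ij}(a,b)=\max(|a|,|b|)$.
\item[(c)] At any point where $g_{Si}=g_{Sj}=g_S$, we have $g_{Sij}=g_S$.
\end{itemize}
In addition,
\begin{itemize}
\item[(d)] if $g(\bx)=x_l=1$, and $v$ is the node after $u$ on the path in $T_1$ from $u$ to $l$, then $\varepsilon_{uv}(x_u,x_v)=0$.
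\end{itemize}
\end{lemma}
\begin{proof}
The smaller of the two minima in~\eqref{eq:phi} is $|b|$, so $\varepsilon_{ij}(a,b)=\gamma_{ij}(a,b)-|b|-|\phi_{ij}(a,b)|$. Part (a) follows from~\eqref{eq:rec} and $\delta_{i|\emptyset}=0$. In the first two cases of (b), the section $\gamma_{ij}(\cdot,b)$ is unimodal. In the third, $\gamma_{ij}(s,b)\ge\max(|s|,|b|)\ge\gamma_{ij}(a,b)$ for all $|s|\ge|a|$. In (c), the non-negative numbers $\delta_{i|S}$ and $|y_{i|S}|$ sum to zero, and similarly for $j$, so (a) applies.

For (d), take the edge $(u,l\mid S)$ given by (V2). At $\bx$ we have $1=x_l\le g_{Sl}\le g_{Sul}\le g=1$, so $\delta_{u|Sl}=0$. By (V1) and (a), we can remove conditioning variables one at a time to obtain $\delta_{u|v'}=0$, for some neighbour $v'\in Sl$ of $u$ in $T_1$. The set $Sl$ is connected and omits $u$, so $v'=v$. Finally, $\delta_{u|v}=\varepsilon_{uv}(x_u,x_v)$.
\end{proof}

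\section{Calculations for Section~\ref{sec:examples}}\label{app:examples}
In each case, $\gamma(a,b)-|a|-|b|$ is the scaling limit of $-\ln c\{F(a),F(b)\}$. For the Gaussian copula, the normal quantile $z(a)$ of $F(a)$ satisfies $z(ta_t)/\sqrt t\to\sgn(a)(2|a|)^{1/2}$, and we substitute this into the quadratic form. For the Student copula, the quantile satisfies $\ln\{1+|z(a)|\}=|a|/\nu+O(1)$, and $c$ is within constant factors of $(1+\|\bz\|)^{-\nu-2}\prod_m(1+|z_m|)^{\nu+1}$. For the Clayton copula, $c(u,v)$ is within constant factors of $(uv)^{-\theta-1}\min(u,v)^{2\theta+1}$, and $-\ln F(a)\simeq a_-$.

For an extreme value copula, let $r_1=-\ln F(a)$, $r_2=-\ln F(b)$ and $w=r_2/(r_1+r_2)$. With $\ell$ and its derivatives evaluated at $(r_1,r_2)$,
\[
-\ln c=\ell-r_1-r_2-\ln(\partial_1\ell\,\partial_2\ell-\partial_{12}\ell),
\]
\[
\partial_1\ell=2\int_{(w,1]}v\,dH(v),\qquad\partial_2\ell=2\int_{[0,w)}(1-v)\,dH(v),\qquad-\partial_{12}\ell=\frac{2w(1-w)h(w)}{r_1+r_2}.
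\]
We have $r_1\simeq a_-$ and $-\ln r_1\simeq a_+$, and similarly for $r_2$. Therefore $-\ln(r_1+r_2)\simeq\min(a_+,b_+)$, $-\ln(1-w)\simeq(a_+-b_+)_+$ and $-\ln w\simeq(b_+-a_+)_+$. Put $m_1=(1+s_1)(a_+-b_+)_+$ and $m_2=(1+s_2)(b_+-a_+)_+$. Without atoms, the assumptions on $h$ give
\[
-\ln\partial_1\ell\simeq m_1,\qquad-\ln\partial_2\ell\simeq m_2,\qquad-\ln(-\partial_{12}\ell)\simeq m_1+m_2-\min(a_+,b_+).
\]
The rule for the logarithm of a sum now yields~\eqref{eq:ev}. An atom at $1$ or $0$ only changes the first or second of these three limits, respectively, to zero, so a gauge still exists.

\section{Proofs of Theorems~\ref{thm:iev} and~\ref{thm:eta}}\label{app:iev}
\subsection{Proof of Theorem~\ref{thm:iev}}
Work in exponential margins, and let $Z_{i|S}=-\ln(1-F_{i|S})$. With $\ell=\ell_{ij}$ and its derivatives evaluated at $(Z_{i|S},Z_{j|S})$,
\[
Z_{i|Sj}=\ell-Z_{j|S}-\ln\partial_2\ell,\qquad
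-\ln c_{ij}=\ell-Z_{i|S}-Z_{j|S}-\ln(\partial_1\ell\,\partial_2\ell-\partial_{12}\ell).
\]
The function $\ell$ is convex, homogeneous and Lipschitz. By convexity and~\eqref{eq:smooth}, $\partial_2\ell(a,b)\ge\{\ell(a,b)-a\}/b>0$, and similarly $\partial_1\ell>0$. The first derivatives are invariant under scaling, and $\partial_{12}\ell$ is of order $-1$. Both logarithms are therefore $O(1)$ when $(Z_{i|S},Z_{j|S})/t$ stays in a compact subset of $(0,\infty)^2$ and $t\to\infty$.

Induction over the trees gives $Z_{i|S}(t\bx)=ty_{i|S}(\bx)+O(1)$ locally uniformly, where now $y_{i|Sj}=\ell_{ij}(y_{i|S},y_{j|S})-y_{j|S}>0$. By~\eqref{eq:vine}, the stated expansion holds, with $g$ given by~\eqref{eq:rec} and~\eqref{eq:sum} and $\ell_{ij}$ in place of $\gamma_{ij}$. A further induction gives $y_{i|S}=g_{Si}-g_S$, and hence~\eqref{eq:iev} and $g\ge\max_ix_i$. To find $\eta_\cD$, integrate the expansion over $[t,Mt]^d$, bound the remaining probability by $de^{-Mt}$, and take $M>g(\bm1)$. \qed

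\subsection{Proof of Theorem~\ref{thm:eta}}
Consider a balanced model, and put $p_k=\theta_k/2$. For an edge $E=Sij$ of $T_k$, symmetry and convexity give $\ell_{ij}(a,b)\ge p_k(a+b)$, with equality if $a=b$. So
\[
r_E:=g_E-p_k(g_{Si}+g_{Sj})+(2p_k-1)g_S\ge0,
\]
with equality at $\bx=\bm1$. Set $w_\cD=1$ and $p_d=1/2$. For a vine set $A$ of size $k<d$, define
\begin{equation}\label{eq:w}
w_A=p_k\sum_{B\text{ parent of }A}w_B-(2p_{k+1}-1)\sum_{E=(i,j\mid A)}w_E.
\end{equation}
Comparing the coefficients of each $g_A$ shows that
\[
g(\bx)=\sum_{i\in\cD}w_{\{i\}}x_i+\sum_Ew_Er_E(\bx).
\]
If all the weights are non-negative, then $g(\bx)\ge g(\bm1)$ for $\bx\ge\bm1$, and~\eqref{eq:diag} follows.

\paragraph{Part (i).} We show by downward induction on $k=|A|$ that $w_A\ge p_kw_{B_0}\ge0$ for every parent $B_0$ of $A$. The edges $E$ in~\eqref{eq:w} belong to $T_{k+1}$ and join parents of $A$, so they form a forest on those parents. Root each component, taking $B_0$ as one of the roots, and match each $E$ with its endpoint $B$ further from the root. This matching is injective and omits $B_0$. By induction and the condition on $(\theta_k)$,
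\[
p_kw_B\ge p_kp_{k+1}w_E\ge(2p_{k+1}-1)w_E.
\]
Substitution into~\eqref{eq:w} proves the claim.

\paragraph{Part (ii).} The vine sets of a $D$-vine are intervals. Let $W_k(z)=\sum_iw_{\{i,\ldots,i+k-1\}}z^{i-1}$. Then $W_{d+1}=0$, $W_d=1$ and
\[
W_k=p_k(1+z)W_{k+1}-(2p_{k+1}-1)zW_{k+2}.
\]
Each coefficient is affine in each of $p_1,\ldots,p_{d-1}$ separately. It is therefore enough to prove non-negativity when all $p_k\in\{1/2,1\}$. In that case, let $m$ be the smallest index greater than $k$ with $p_m=1/2$. Induction on $m-k$ gives
\[
W_k=(1+z+\dots+z^{m-k})W_m\ \text{ if }p_k=1,\qquad W_k=\tfrac12(1+z^{m-k})W_m\ \text{ if }p_k=\tfrac12.
\]
So all coefficients are non-negative.

If the vine is not a $D$-vine, some node $i$ has degree $n\ge3$ in $T_1$. Take inverted logistic copulas with $\theta_1<4/3$ in $T_1$, and independence copulas elsewhere. Then $\partial g(\bm1)/\partial x_i=1-n(1-\theta_1/2)<0$, so~\eqref{eq:diag} fails.

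\paragraph{Part (iii).} For fixed $\bx$, the function~\eqref{eq:iev} is continuous in the logistic parameters $\alpha_{ij}\in[0,1]$, where $\alpha_{ij}=0$ means $\ell_{ij}=\max$. It suffices to find parameters in $[0,1]$ and $\bx\ge\bm1$ with $g(\bx)<g(\bm1)$. Choose a vine set $A$ of size four, and put $\alpha_{ij}=1$ on all edges outside its sub-vine. Then $g=g_A+\sum_{i\notin A}x_i$, so we may assume $d=4$. If $T_1$ is a star, use the example in (ii). If $T_1$ is the path $1,2,3,4$, take $\alpha_{12}=1/2$, $\alpha_{23}=\alpha_{24}=0$, and the other parameters equal to one. Then
\[
g(\bx)=(x_1^2+x_2^2)^{1/2}-x_2+\max(x_2,x_3+x_4),
\]
and $g(1,2,1,1)=\sqrt5<1+\sqrt2=g(\bm1)$. \qed

\section{Proof of Theorem~\ref{thm:structure}}\label{app:structure}
We repeatedly use two consequences of Proposition~\ref{prop:basic}. A point with $g_\cC(\bx_\cC)=1$ extends to a point with $g(\bx)=1$. If $g(\bx)=x_k=1$, then $g_\cC(\bx_\cC)=1$ whenever $k\in\cC$.

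\subsection{Parts (i) and (iv)}
Since $g_{\{k\}}(1)=1$, the family $\cA$ covers $\cD$. Suppose that $g(\bx)=g(\bx')=x_k=x_k'=1$. Let $\bz$ agree with $\bx$ on a branch $R$ at $k$, and with $\bx'$ elsewhere. We show that $g_A(\bz_A)=1$ for each vine set $A\ni k$, by induction on its size. This is clear for $A=\{k\}$, so let $A=Sij$. If $k\in S$, apply Lemma~\ref{lem:defect}(c). Otherwise $A\setminus\{k\}$ is a vine set, and by (V3) it lies in a single branch at $k$. Then $\bz_A$ equals $\bx_A$ or $\bx'_A$. Taking $A=\cD$ proves (i).

For (iv), fix $k$ and choose a chain of successive parents $\{k\}=A_1\subset\dots\subset A_d=\cD$, with $A_{m+1}=A_m\cup\{i_m\}$. By~\eqref{eq:unimodal}, $g=|x_k|+\sum_m|y_{i_m|A_m}|$. Strict unimodality makes each $\phi_{ij}(\cdot,b)$ an increasing homeomorphism of $\R$. For fixed $\bx_{A_m}$, the map $x_{i_m}\mapsto y_{i_m|A_m}$ is a composition of such homeomorphisms, so it has exactly one zero. Hence exactly one point has $g(\bx)=x_k=1$, and $k$ lies in exactly one member of $\cA$.

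\subsection{Part (ii)}
Necessity follows from (i), since the non-empty subsets of the members of a $T_1$-closed family form a $T_1$-closed family. Conversely, let $\mathcal F$ be a family with the three stated properties. We construct pair gauges for which $\cA=\mathcal F$, and hence $\cK=\mathcal F$.

Choose distinct primes $\pi(u,\cC)$, for $\cC\in\mathcal F$ and $u\notin\cC$. Define $\bx^\cC$ by $x_u^\cC=1$ for $u\in\cC$, and $x_u^\cC=1/\pi(u,\cC)$ otherwise. For an edge $uv$ of $T_1$, let $P_{uv}$ consist of the points $(x_u^\cC,x_v^\cC)/\max(x_u^\cC,x_v^\cC)$, $\cC\in\mathcal F$, and put
\begin{equation}\label{eq:spike}
\gamma_{uv}(a,b)=\min_{(p,q)\in P_{uv}}\left\{2\max\left(\frac{|a|}p,\frac{|b|}q\right)-\min\left(\frac{|a|}p,\frac{|b|}q\right)\right\}.
\end{equation}
This is at least $\max(|a|,|b|)$, with equality when $(|a|,|b|)$ is a multiple of a point of $P_{uv}$. The points given by $\cC=\{u\}$ and $\cC=\{v\}$ show that~\eqref{eq:adm} holds. In all later trees, take $\gamma_{ij}(a,b)=\max(|a|,|b|)$.

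At $\bx=\bx^\cC$, each pair gauge is evaluated at a point where it equals the maximum norm. By Lemma~\ref{lem:defect}(a,b), every $\delta_{i|S}$ vanishes and $g_{Sij}=\max(g_{Si},g_{Sj})$. So $g(\bx^\cC)=1$, which gives $\mathcal F\subseteq\cA$.

Now suppose that $g(\bx)=1$ and $|A(\bx)|\ge2$. Let $T'$ be the smallest subtree of $T_1$ containing $A(\bx)$. For an edge $uv$ of $T'$, Lemma~\ref{lem:defect}(d) gives $\varepsilon_{uv}(x_u,x_v)=\varepsilon_{vu}(x_v,x_u)=0$. Let $(p,q)$ attain the minimum in~\eqref{eq:spike} at $(x_u,x_v)$. If $|x_u|/p>|x_v|/q$, then $x_v$ lies strictly between $\pm|x_u|q/p$, and
\[
\gamma_{uv}(x_u,\pm|x_u|q/p)\le|x_u|/p<\gamma_{uv}(x_u,x_v).
\]
This contradicts $\varepsilon_{vu}(x_v,x_u)=0$. The opposite inequality is excluded in the same way. We can therefore label each edge $uv$ of $T'$ with a set $\cC\in\mathcal F$ such that $(|x_u|,|x_v|)$ is a multiple of $(x_u^\cC,x_v^\cC)$. These multiples are non-zero, as $T'$ is connected and meets $A(\bx)$.

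Consider a path $u_0,\ldots,u_n$ between two elements of $A(\bx)$, with labels $\cC_1,\ldots,\cC_n$. Multiplying the ratios $|x_{u_m}|/|x_{u_{m-1}}|$ gives
\[
1=\frac1{x_{u_0}^{\cC_1}}\cdot\prod_{m=1}^{n-1}\frac{x_{u_m}^{\cC_m}}{x_{u_m}^{\cC_{m+1}}}\cdot x_{u_n}^{\cC_n}.
\]
Different nodes use different primes, so each of the $n+1$ factors equals one. Every edge of $T'$ lies on such a path. It follows that $|x_u|=x_u^\cC$ whenever $\cC$ labels an edge of $T'$ at $u$.

Let $A^*=\{u\in T':|x_u|=1\}$. A node of $A^*$ belongs to the labels of all its edges, and at any other node of $T'$ all edges have the same label. Cut $T'$ at the nodes of $A^*$, keeping each such node in all adjacent pieces. Each piece has a single label, so its nodes in $A^*$ form a member of $\mathcal F$. Now reassemble $T'$ by attaching one piece at a time to a connected union of pieces. If the new piece is attached at $k\in A^*$, then apart from $k$ it lies in one branch at $k$, which the existing union does not meet. Since $\mathcal F$ is $T_1$-closed, the nodes of $A^*$ in the enlarged union again form a member of $\mathcal F$. Hence $A^*\in\mathcal F$, and so its subset $A(\bx)$ is in $\mathcal F$. As $\mathcal F$ contains the singletons, $\cA=\mathcal F$.

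\subsection{Part (iii)}
Let $\mathcal F$ be a $T_1$-closed family of non-empty sets covering $\cD$. For a finite subset $P$ of the boundary of $[-1,1]^2$ that meets all four sides, let $\Gamma_P(\bz)$ be $\|\bz\|_\infty$ plus the Euclidean distance from $\bz$ to the union of the rays through $P$. This function satisfies~\eqref{eq:adm}, and on the boundary of the square it equals one exactly on $P$.

\paragraph{Paths.} Let $T_1$ be the path $1,\ldots,d$. Write $k\to j$ if $k<j$ are consecutive elements of $A\cup\{0,d+1\}$ for some $A\in\mathcal F$. By $T_1$-closure, $\mathcal F$ consists of all sets $\{k_1,\ldots,k_n\}$, $n\ge1$, with $0\to k_1\to\dots\to k_n\to d+1$. Let $\sigma(k)=\max\{j:k\to j\}$ and $\tau(j)=\min\{k:k\to j\}$. For $k<j$ in $\cD$, take $\gamma_{kj}=\Gamma_P$, where $P$ consists of $(-1,-1)$, together with $(1,1)$ if $k\to j$, with $(1,0)$ if $j\ne\sigma(k)$, and with $(0,1)$ if $k\ne\tau(j)$. This set meets all four sides.

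Suppose that $k<j\le\min\{\sigma(k),d\}$, $x_k=1$, and $\bx_S=\bm0$ for $S=\{k+1,\ldots,j-1\}$. For any pair gauge, $\phi(a,0)=\sgn(a)\gamma(a,0)$. So $y_{k|S}=1$, while $y_{j|S}$ is a strictly increasing function of $x_j$ that vanishes at zero. If $k\to j$, then $k\ge\tau(j)$, and $y_{j|S}=x_j$ for $x_j\ge0$. By Lemma~\ref{lem:defect}(a,b), $g_{Skj}=\gamma_{kj}(1,y_{j|S})$. Therefore
\begin{equation}\label{eq:step}
g_{Skj}=1\iff\{x_j=0\text{ and }j\ne\sigma(k)\}\ \text{ or }\ \{x_j=1\text{ and }k\to j\}.
\end{equation}
The mirror statement holds to the left of a coordinate equal to one.

If $g(\bx)=x_k=1$, repeated use of~\eqref{eq:step} shows that the next element $j$ of $A(\bx)\cup\{d+1\}$ satisfies $k\to j$. With the mirror statement, this gives $A(\bx)\in\mathcal F$. Conversely, let $\bx$ be the indicator vector of $A\in\mathcal F$. Then $g_I=1$ for every interval $I$ meeting $A$, by induction on its length. If $A$ meets the interior of $I$, this follows from Lemma~\ref{lem:defect}(c), and otherwise from~\eqref{eq:step} or its mirror statement. So $\cA=\mathcal F$.

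\paragraph{Stars.} Let $T_1$ have centre $1$. Deleting $1$ from the labels of the later trees gives a regular vine on $\{2,\ldots,d\}$, with the same pair copulas and with gauge $g'$, say. By~\eqref{eq:sum},
\begin{equation}\label{eq:star}
g(\bx)=|x_1|+\sum_{j\ge2}\delta_{j|1}+g'(y_{2|1},\ldots,y_{d|1}).
\end{equation}
Let $\mathcal F_1=\{A\in\mathcal F:1\in A\}$. By $T_1$-closure, its indicator vectors form a product $\{1\}\times E_2\times\dots\times E_d$, with $\emptyset\ne E_j\subseteq\{0,1\}$. Choose distinct $c_A\in(0,1)$ for $A\in\mathcal F\setminus\mathcal F_1$, and take $\gamma_{1j}=\Gamma_P$ with
\[
P=\{(-1,-1)\}\cup(\{1\}\times E_j)\cup\{(c_A,1):j\in A\in\mathcal F\setminus\mathcal F_1\}.
\]
In the later trees, take $\Gamma_P$ with $P=\{(1,1),(-1,-1)\}$.

If $x_1=1$, then~\eqref{eq:star} shows that $g(\bx)=1$ exactly when $x_j\in E_j$ for all $j$. These points give $\mathcal F_1$. Suppose instead that $x_1<1$ and $g(\bx)=x_k=1$. Then $\gamma_{1k}(x_1,1)=1$, so $x_1=c_A=:c$ for some $A\ni k$. The same argument shows that $A(\bx)\subseteq A$. We have $y_{k|1}=1-c$, and the last term of~\eqref{eq:star} is at most $1-c$. Moving outwards from $k$ along the first tree of the smaller vine, our choice of pair gauges forces $y_{j|1}=1-c$ for all $j$. For $j\in A$ and $c\le s<1$, comparison with the point $(cs,s)$ gives $\gamma_{1j}(c,s)\le s+c(1-s)<1$. By~\eqref{eq:phi}, $x_j<1$ would then imply $y_{j|1}<1-c$. Hence $A(\bx)=A$. Each $A\in\mathcal F\setminus\mathcal F_1$ occurs, because the point $(x_1,x_k)=(c_A,1)$, $k\in A$, extends to a point with $g(\bx)=1$. So $\cA=\mathcal F$.

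\paragraph{A vine with $d=11$.} Start with a vine on $\{0,\ldots,5\}$ whose first tree is a star with centre $0$, and whose later trees form a $D$-vine on $1,\ldots,5$ conditional on $0$. Attach a leaf $i'$ to each $i=1,\ldots,5$ in turn, extending the vine along a chain of parents of $\{i\}$. Let $L=\{1',\ldots,5'\}$, and let $\mathcal F$ consist of the full index set and the sets $\{i,j\}\cup L$, $1\le i<j\le5$. This family is $T_1$-closed. Suppose that $\cA=\mathcal F$.

At most one pair $\{i,j\}$ can arise from a point with $x_0=-1$. Otherwise $\gamma_{0i}(-1,1)=1$ for three indices $i$. Setting those coordinates to one, and the other two to minimisers of $\gamma_{0j}(-1,\cdot)$, formula~\eqref{eq:star} for the star would give a member of $\cA$ that omits $0$ and contains all three indices. So two adjacent pairs of consecutive indices, which we rename $\{1,2\}$ and $\{2,3\}$, arise with $x_0=c$ and $x_0=c'$ in $(-1,1)$. By symmetry, assume $c'\le c$. From
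\[
1=g_{\{0,2,3\}}(c',1,1)=|c'|+(1-|c'|)\gamma_{23}(1,1)
\]
we obtain $\gamma_{23}(1,1)=1$.

Let $s$ be the largest number with $\gamma_{03}(c,s)\le1$. At $(x_0,x_1,x_2,x_3)=(c,1,1,s)$, we have $y_{2|0}=y_{3|0}=1-|c|$ and $\delta_{2|0}=\delta_{3|0}=0$, so $g_{\{0,2,3\}}=1$. Also $g_{\{0,1,2\}}=g_{\{0,2\}}=1$, so Lemma~\ref{lem:defect}(c) gives $g_{\{0,1,2,3\}}=1$. Extend this point to $\bx$ with $g(\bx)=1$. Then $A(\bx)$ must be $\{1,2\}\cup L$. Hence $s<1$ and $x_{3'}=1$, and Lemma~\ref{lem:defect}(d) gives $\varepsilon_{03}(c,s)=0$.

On the other hand, $\gamma_{03}(1,1)=\gamma_{03}(c',1)=1$. By homogeneity, $s\ge c$ if $c\ge0$, and $s\ge c/c'$ if $c<0$. In either case $s\ge0$ and $c's\le c\le s$, while
\[
\gamma_{03}(c's,s)=\gamma_{03}(s,s)=s<1=\gamma_{03}(c,s).
\]
Thus $\varepsilon_{03}(c,s)>0$, a contradiction. \qed

\end{document}
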